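\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Finite-depth classification of noisy states]
{Finite-depth classification of noisy matrix product density operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two mixed states of a spin chain are in the same finite-depth phase if each
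can be turned into the other by a finite-depth circuit of local channels.
We solve the classification problem for this relation among all translation
invariant, mixing matrix product density operators on the infinite chain which
carry a nonzero amount of depolarizing noise. The complete invariant is the list
of correlation lengths, together with the sizes of the corresponding Jordan
blocks of the transfer matrix. Every class contains a classical Markov chain.
We also determine when a conversion exists in one direction, and when it can be
made translation covariant. If no exact conversion exists, then approximate
conversion on $N$ sites has optimal depth of order between $\log\log N$ and
$\log N$, and both extremes occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic open problem about noisy quantum systems is to classify the mixed states
of a spin chain up to local operations. Following Hastings \cite{Ha} and Coser
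and P\'erez-Garc\'{\i}a \cite{CP}, one places two states in the same phase if
each can be reached from the other by a short local evolution. In its
finite-depth form (see \cite{RGMP,KLY}), the question is this: when is a state
$\rho$ taken to a state $\sigma$ by a circuit of local channels whose depth does
not grow with the length of the chain? The natural states to consider are the
matrix product density operators. On the infinite chain these are the finitely
correlated states of Fannes, Nachtergaele and Werner \cite{FNW}. They include
matrix product states, their images under on-site noise, and hidden Markov
processes.

Exact constructions have centered on renormalization fixed points, which have
zero correlation length \cite{CPSV,RGMP}. Kato \cite{Ka} showed that a matrix
product density operator need not have a convergent exact renormalization flow,
so the general problem does not reduce to the fixed points; see also \cite{LPR}.
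Away from the fixed points, equivalences have been obtained by letting the range
grow with the system, or by allowing quasi-local operations
\cite{MSWC,SH,Liu,YK}. On the negative side, a matrix product state with nonzero
correlation length cannot be prepared from a product state by a unitary circuit
of sublogarithmic depth \cite{MSWC}, and convex combinations of locally
distinguishable states give continuous families of finite-depth phases
\cite{KLY}. We know of no earlier complete invariant for a general class of
mixed states with nonzero correlation length.

In this paper we solve the problem for mixing finitely correlated states under
one assumption: the target $\sigma$ is \emph{noisy}, that is, it is the image of
some state under on-site depolarizing noise. The noise may be arbitrarily weak,
so every mixing finitely correlated state is a limit of noisy ones. Markov
chains with positive transition matrices are noisy. Some assumption on the
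target is unavoidable (Remark \ref{pure}).

Let $Q_\rho$ be the transfer matrix of $\rho$ with the eigenvalues $0$ and $1$
removed. Let $|Q_\rho|$ be its Jordan form with each eigenvalue replaced by its
modulus. The Conversion Theorem (\ref{conversion}) says that a finite-depth
circuit takes $\rho$ exactly to $\sigma$ if and only if the Jordan blocks of
$|Q_\sigma|$ fit, one to one, inside those of $|Q_\rho|$. Hence $|Q_\sigma|$ is a
complete invariant for noisy states, and each of them is exactly equivalent to a
classical Markov chain (Corollary \ref{classification}). For circuits commuting
with translation, the same criterion holds with $Q$ in place of $|Q|$ (Theorem
\ref{covariant}). Two-way conversion then becomes Williams' shift equivalence
\cite{Wi} of the transfer matrices over $\R$.

The classification does not change if errors are tolerated. Suppose exact
conversion is impossible, and ask only for trace distance at most $\eta<1$ on
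$N$ sites. By the Depth Theorem (\ref{depth}), the depth must be at least of
order $\log\log N$, and order $\log N$ is enough. The optimal order is $\log N$
when the target has more eigenvalues of some modulus than the source. It is
$\log\log N$ when the source has eigenvalues to spare but the wrong Jordan
blocks. One borderline case is left between these bounds (Problem \ref{border}).

The construction has two parts. We first write a noisy state as a Markov mixture
of products of block states of bounded length. Exact decompositions of this kind
were found for Gibbs states by Pilatowsky-Cameo, Styliaris, Bakshi and Malz
\cite{PSBM}, following \cite{BCP}; there the mixture is sampled by a computation
along the whole chain. In the second part we produce the Markov chain exactly,
by local measurements of the source. The measurement operators are positive
because they are nearly proportional to the identity. The same device turns
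algebraic splittings of matrices into positive ones in the work of Boyle, Kim
and Roush \cite[Lemma 3.2]{BKR}.

Section \ref{prelim} fixes definitions. In Section \ref{links} we extract from a
circuit a system of matrix equations, which we call a link. Section
\ref{splitsec} decomposes noisy states. In Section \ref{convsec} we pass from a
link back to a circuit, and in Section \ref{covsec} we make the circuit
covariant. Section \ref{depthsec} treats approximate conversion. Two arguments
which involve only matrices are postponed to the appendices.

\section{Finitely correlated states and circuits}\label{prelim}

Let $\cA$ and $\cB$ be finite dimensional $C^*$-algebras. Full matrix algebras
give quantum spin chains, and commutative algebras give classical processes. For
$I\subset\Z$, let $\cA_I$ be the algebra of finitely supported elements of
$\bigotimes_{x\in I}\cA$. An \emph{observable} is a selfadjoint element, and
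$a^{[x]}$ is the translate of $a$ by $x$ sites to the right. A \emph{channel} is
a unital completely positive map. The letters $c,C$ denote positive constants
which depend only on the given states or matrices, and which may change from
line to line.

\begin{definition}
A \emph{layer} is a tensor product of channels over a partition of $\Z$ into
intervals of one or two sites. It may replace the site algebras by other finite
dimensional $C^*$-algebras, so ancillas can be added and discarded. A
\emph{circuit of depth $R$} is a composition $\Phi:\cB_\Z\to\cA_\Z$ of $R\geq1$
layers. It \emph{converts} a state $\rho$ on $\cA_\Z$ to $\rho\circ\Phi$. It is
\emph{covariant} if $\Phi$ commutes with translation by one site.
\end{definition}

A circuit of depth $R$ is a contraction, and
\begin{equation}\label{cone}
\begin{gathered}
\Phi(\cB_{[x,y]})\subset\cA_{[x-R,y+R]},\\
\Phi(ab)=\Phi(a)\Phi(b)\quad\text{for }
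a\in\cB_{(-\infty,x]},\ b\in\cB_{(x+2R,\infty)} .
\end{gathered}
\end{equation}
Any channel on an interval of $L$ sites can be carried out in depth $O(L)$, by
moving the contents to one site and back.

Let $\omega$ be a translation invariant state on $\cA_\Z$. Call an observable
\emph{left} if it lies in $\cA_{(-\infty,0]}$, and \emph{right} if it lies in
$\cA_{[1,\infty)}$. Let $V$ be the real vector space of right observables,
modulo those $b$ such that $\omega(ab)=0$ for every left $a$.

\begin{definition}
The state $\omega$ is \emph{finitely correlated} \cite{FNW} if $\dim V<\infty$.
It is \emph{mixing} if $\omega(ab^{[n]})\to\omega(a)\omega(b)$ for all $a,b$.
\end{definition}

Suppose $\omega$ has both properties. A left observable $a$ defines the
functional $[b]\mapsto\omega(ab)$ on $V$, and every functional arises this way.
Pairing with a fixed basis shows that this functional has norm at most $C\|a\|$,
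and likewise that $\|[b]\|\leq C\|b\|$, whatever the supports.

For an observable $a\in\cA^{\otimes n}=\cA_{[1,n]}$, define an operator on $V$
by $E^n(a)[b]=[ab^{[n]}]$. Put $E=E^1$, $r=[1]$ and $l[b]=\omega(b)$. Then
\[
E^n(a_1\otimes\dots\otimes a_n)=E(a_1)\cdots E(a_n),\qquad
\omega(a)=lE^n(a)r .
\]
This is the matrix product form of $\omega$ of least bond dimension. The
\emph{transfer matrix} $T=E(1)$ satisfies $Tr=r$ and $lT=l$, and $lr=1$. If
$\alpha$ is the functional of a left observable $a$, and $b$ is right, then
\begin{equation}\label{cov}
\omega(ab^{[n]})-\omega(a)\omega(b)=\alpha(T^n-rl)[b],\qquad n\geq0 .
\end{equation}
So mixing gives $T^n\to rl$, and hence $\|T^n-rl\|\leq Ce^{-cn}$. Write
$\ker l=V^\times\oplus V^0$, where $T$ is invertible on $V^\times$ and nilpotent
on $V^0$.

\begin{definition}
The \emph{decay matrix} $Q_\omega$ is the restriction of $T$ to $V^\times$. It
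may be empty. Its eigenvalues $\lambda$ give the \emph{correlation lengths}
$-1/\log|\lambda|$.
\end{definition}

\begin{definition}
Fix a faithful tracial state $\tau$ on each site algebra. For $0<\epsilon<1$,
let $\cD_\epsilon(b)=(1-\epsilon)b+\epsilon\tau(b)1$. We use the same symbol for
this channel applied at every site. A state is \emph{noisy} if it equals
$\sigma_0\circ\cD_\epsilon$ for some state $\sigma_0$ and some $0<\epsilon<1$.
\end{definition}

\begin{lemma}\label{examples}
\begin{enumerate}
\item A state $\omega$ is mixing and finitely correlated if and only if
$\omega\circ\cD_\epsilon$ is, and then their transfer matrices are similar.
\item A stationary Markov chain with a positive transition matrix $P$ is noisy,
mixing and finitely correlated. Its decay matrix has the Jordan form of $P$ with
the eigenvalues $0$ and $1$ removed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\cD_\epsilon$ is a linear bijection on the left observables and on
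the right observables. It commutes with translation and is multiplicative on
disjoint supports. So it induces an isomorphism of the two spaces $V$ which
respects $T$, $r$ and $l$.

(2) Conditioning on the symbol at site $0$ identifies $V$ with the range of $P$,
and $T$ with the restriction of $P$. It remains to show the chain is noisy. Let
$\pi$ be the stationary row vector and $\mathbf 1$ the column of ones. For small
$\delta>0$, the matrices $W=(1-\delta)I+\delta\mathbf 1\pi$ and $U=PW^{-1}$ are
positive. Let $N_a$ be the product of column $a$ of $W$ and row $a$ of $U$. It
is a positive matrix, and the word $a_1\cdots a_n$ has probability
$\pi N_{a_1}\cdots N_{a_n}\mathbf 1$. Composing with $\cD_\epsilon^{-1}$ changes
each $N_a$ by $O(\epsilon)$. For small $\epsilon$ the result is therefore still
a state.
\end{proof}

For the rest of the paper, $\rho$ and $\sigma$ are mixing finitely correlated
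states on $\cA_\Z$ and $\cB_\Z$. The symbols $V,E,T,r,l$ refer to $\sigma$, and
$V',E',T',r',l'$ refer to $\rho$.

\section{From circuits to links}\label{links}

In this section $P$ and $Q$ are invertible real matrices, of sizes $p$ and $q$.

\begin{definition}
We write $Q\preceq P$ if, for every $\lambda\in\mathbb C$ and $k\geq1$, the
matrix $Q$ has no more Jordan blocks with eigenvalue $\lambda$ and size at least
$k$ than $P$ has. We let $|Q|$ denote the complex Jordan form of $Q$ with each
eigenvalue replaced by its modulus.
\end{definition}

\begin{definition}
Consider families of real $q\times p$ matrices $A_x$ and $p\times q$ matrices
$B_x$, $x\in\Z$. Their \emph{norm} is the supremum of all $\|A_x\|$ and
$\|B_x\|$. Their \emph{defect} is
\[
\Delta(x,y)=A_xP^{y-x}B_y-Q^{y-x},\qquad x\leq y .
\]
They form a \emph{link from $P$ to $Q$} if the norm is finite and the defect is
zero. The link is \emph{constant} if $A_x$ and $B_x$ do not depend on $x$.
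\end{definition}

\begin{lemma}\label{constant}
The following are equivalent.
\begin{enumerate}
\item $Q\preceq P$.
\item There is a constant link from $P$ to $Q$.
\item There are complex matrices $A,B$ with $AP^nB=Q^n$ for $0\leq n<p+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). The $\R[z]$-module defined by $Q$ is a sum of modules
$\R[z]/(f^k)$ with $f$ irreducible. These embed in distinct summands
$\R[z]/(f^{k'})$, $k'\geq k$, of the module defined by $P$. So $PB=BQ$ for some
injective $B$, and any left inverse $A$ of $B$ gives (2). Clearly (2) implies (3).

Assume (3). By the Cayley--Hamilton theorem for $P\oplus Q$, the equations hold
for all $n\geq0$. On the $P$-invariant span of the ranges of the $P^nB$, the map
$A$ is surjective and satisfies $AP=QA$. Thus $Q$ is a quotient of a restriction
of $P$. The number of $\lambda$-blocks of $P$ of size at least $k$ is the
dimension of $\ker(P-\lambda)\cap\operatorname{im}(P-\lambda)^{k-1}$. This cannot
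increase under restriction. By transposition, it cannot increase in a quotient.
\end{proof}

\begin{lemma}\label{twist}
There is a bijection between families for $(P,Q)$ and families for $(|P|,|Q|)$
which changes the norm, and each $\|\Delta(x,y)\|$, by a factor between $c$ and
$C$.
\end{lemma}

\begin{proof}
Let $U_P$ act as $\lambda/|\lambda|$ on the generalized $\lambda$-eigenspace of
$P$. It is real, it commutes with $P$, and its integer powers are bounded. The
matrix $U_P^{-1}P$ is similar to $|P|$. Define $U_Q$ likewise. The families
$U_Q^xA_xU_P^{-x}$ and $U_P^yB_yU_Q^{-y}$ have defect
$U_Q^x\Delta(x,y)U_Q^{-y}$ with respect to $(U_P^{-1}P,U_Q^{-1}Q)$.
\end{proof}

The proof of the next statement is in Appendix \ref{appA}.

\begin{proposition}\label{obstruction}
Suppose $|Q|\not\preceq|P|$. There is a constant $C$ such that, for $M\geq2$ and
$K\geq M^C$, all families of norm at most $M$ satisfy
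\[
\max_{0\leq x\leq y\leq K}\|\Delta(x,y)\|\geq e^{-K}.
\]
If $Q$ has more eigenvalues of some modulus than $P$, counted with algebraic
multiplicity, then the same holds for $K\geq C\log M$.
\end{proposition}

Together with the two lemmas, this gives the following.

\begin{corollary}\label{linkcriterion}
There is a link from $P$ to $Q$ if and only if $|Q|\preceq|P|$.
\end{corollary}

We now return to states. Choose right observables $b_j$ of $\cB_\Z$ whose
classes form a basis of $V^\times$. Choose left observables $a_i$ whose
functionals give the dual basis and vanish on $\R r\oplus V^0$. For any state
$\omega$ on $\cB_\Z$, let $\operatorname{Cov}_\omega(x,y)$ be the matrix of
covariances of $a_i^{[x]}$ and $b_j^{[y]}$. By (\ref{cov}),
$\operatorname{Cov}_\sigma(x,y)=Q_\sigma^{y-x}$ for $x\leq y$.

\begin{lemma}[Correlation Lemma]\label{correlation}
Let $\Phi$ be a circuit of depth $R$, and put $g=2R+\dim V'$. There are families
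for $(Q_\rho,Q_\sigma)$, of norm at most $e^{CR}$, whose defect satisfies
\[
\Delta(x,y)Q_\sigma^{g}
=\operatorname{Cov}_{\rho\circ\Phi}(x,y+g)-\operatorname{Cov}_\sigma(x,y+g),
\qquad x\leq y .
\]
If $\Phi$ is covariant, the families are constant. In particular, if
$\rho\circ\Phi=\sigma$ then $|Q_\sigma|\preceq|Q_\rho|$, and if also $\Phi$ is
covariant then $Q_\sigma\preceq Q_\rho$.
\end{lemma}

\begin{proof}
Translating $\Phi(a_i^{[x]})$ by $-(x+R)$ gives a left observable. Let
$\alpha_x$ have the resulting functionals on $V'$ as its rows. Translating
$\Phi(b_j^{[y+g]})$ by $-(y+g-R)$ gives a right observable. Let $\beta_y$ have
the resulting vectors of $V'$ as its columns. Both matrices have norm at most
$C$. By (\ref{cone}) and (\ref{cov}),
\[
\operatorname{Cov}_{\rho\circ\Phi}(x,y+g)
=\alpha_x\,T'^{\,y-x}\,(T'^{\,\dim V'}-r'l')\,\beta_y .
\]
The operator in parentheses has range $V'^{\times}$. Let $A_x$ be the
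restriction of $\alpha_x$ to $V'^{\times}$, and let
$B_y=(T'^{\,\dim V'}-r'l')\beta_yQ_\sigma^{-g}$. These families have the stated
properties. The last assertion follows from Corollary \ref{linkcriterion} and
Lemma \ref{constant}.
\end{proof}

\section{Splitting a noisy state}\label{splitsec}

A \emph{tensor of length $n$} is a real linear map from the observables of
$\cB^{\otimes n}$ to $\operatorname{End}V$. We also allow values in $V$, $V^*$
or $\R$. Tensors are multiplied by the rule $(ZZ')(b\otimes b')=Z(b)Z'(b')$,
which agrees with the notation $E^n$. Operators, vectors and functionals on $V$
count as tensors of length zero. This section is devoted to the following lemma.

\begin{lemma}[Cutting Lemma]\label{cutting}
Suppose $\sigma$ is noisy. There are an integer $\ell\geq1$ and a finite set of
labels $s$, each with a $V$-valued tensor $X_s$ of length $j_s$ and a
$V^*$-valued tensor $Y_s$ of length $\ell-j_s$, such that the following hold.
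\begin{enumerate}
\item $E^\ell=\sum_sX_sY_s$.
\item $Y_sE^nX_t$ is a positive functional, for all labels $s,t$ and all
$n\geq0$.
\item The vectors $v_s=X_s(1)$ and $u_s=Y_s(1)$ satisfy $lv_s>0$ and $u_sr>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_0\circ\cD_\epsilon$ and $E_0=E\circ\cD_\epsilon^{-1}$. Then
$lE_0^nr$ is the restriction of $\sigma_0$ to $n$ sites, and
\begin{equation}\label{erase}
E=(1-\epsilon)E_0+\epsilon\,\tau T .
\end{equation}
Let $\cK$ be the set of vectors $E_0^n(b)r$, and $\cK'$ the set of functionals
$lE_0^n(b)$, where $n$ is arbitrary and $b\geq0$. These are convex cones, since
$b$ can be padded with identities. Every vector of $V$ has the form $E_0^n(b)r$
for an observable $b$, and $\|b\|1\pm b\geq0$. So $r$ is interior to $\cK$.
Likewise $l$ is interior to $\cK'$.

A \emph{cut of length $n$} is a tensor $b\mapsto\phi(b)vu$, where $\phi$ is a
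positive functional on $\cB^{\otimes n}$, $v\in\cK$ and $u\in\cK'$. Call a
tensor \emph{admissible} if it is a nonnegative combination of products whose
factors are $E_0$, $\tau T$ and cuts. Call it \emph{severed} if it has such an
expression in which every product contains a cut. A product of admissible
tensors is admissible, and it is severed if one factor is. By (\ref{erase}), $E$
is admissible. We claim that
\begin{equation}\label{positive}
uZv\text{ is a positive functional if }Z\text{ is admissible},\
u\in\cK',\ v\in\cK .
\end{equation}
If $Z$ is a product without cuts, then $uZv$ has the form
$b\mapsto\sigma_0(b'\otimes\Psi(b)\otimes b'')$. Here $b',b''\geq0$, and $\Psi$
is the channel which applies $\tau(\cdot)1$ at certain sites. This is positive.
For a general product, $uZv$ is a tensor product of such functionals and the
functionals $\phi$ of the cuts. This proves (\ref{positive}).

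Let $\Gamma_n$ be the convex cone generated by the cuts of length $n$. The
tensor $\tau^{\otimes n}rl$ is interior to $\Gamma_n$ in the space of all
tensors of length $n$. Indeed, each of its three factors is interior to its own
cone, and we may use twice the identity
\[
2(e\otimes f\pm x\otimes y)=(e+x)\otimes(f\pm y)+(e-x)\otimes(f\mp y).
\]
Since $T^k\to rl$, we can fix $k\geq1$ with $T^k-\frac12rl\in\Gamma_0$. Put
$H=E^k$, $\Omega=\tau^{\otimes k}rl$ and $\kappa=\epsilon^k/2$. Expanding the
$k$th power of (\ref{erase}), we get
\[
H=\kappa\Omega+F,\qquad F\text{ admissible}.
\]
Choose $C_0>0$ with $C_0\Omega\pm F\in\Gamma_k$, and let $\gamma=1+\kappa/C_0$.
Both $H-F=\kappa\Omega$ and $H-\gamma F=(\kappa/C_0)(C_0\Omega-F)$ are severed.
Hence so are $H^n-F^n$ and $H^n-\gamma^nF^n$. Take $n\geq1$ with
$\kappa\gamma^n\geq C_0$. Then $\kappa\gamma^n\Omega+F\in\Gamma_k$, and all
three terms on the right side of
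\[
H^{n+1}=\kappa(H^n-\gamma^nF^n)\Omega+(H^n-F^n)F+F^n(\kappa\gamma^n\Omega+F)
\]
are severed.

So for $\ell=k(n+1)$, the tensor $E^\ell$ is a finite sum of terms
$Z(\phi vu)Z'$, where $Z$ and $Z'$ are admissible, possibly empty, products.
Give each term a label $s$, and set $X_s=Z\phi v$ and $Y_s=uZ'$. Now (1) holds,
and (2) follows from (\ref{positive}).

Also $u'X_s$ is a positive functional for every $u'\in\cK'$, so $u'v_s\geq0$.
Suppose $lv_s=0$. As $l$ is interior to $\cK'$, this forces $v_s=0$. Then every
$u'X_s$ is a positive functional of mass zero, so $X_s=0$. In the same way
$u_sr\geq0$, with equality only if $Y_s=0$. Discarding the zero terms gives (3).
\end{proof}

\section{The Conversion Theorem}\label{convsec}

\begin{theorem}[Conversion Theorem]\label{conversion}
Let $\rho$ and $\sigma$ be mixing finitely correlated states, with $\sigma$
noisy. There is a finite-depth circuit $\Phi$ with $\rho\circ\Phi=\sigma$ if and
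only if $|Q_\sigma|\preceq|Q_\rho|$.
\end{theorem}

We draw some conclusions before giving the proof. Call two states
\emph{equivalent} if each is converted to the other by a finite-depth circuit.

\begin{corollary}\label{classification}
Two noisy mixing finitely correlated states $\rho,\sigma$ are equivalent if and
only if $|Q_\rho|$ and $|Q_\sigma|$ are similar. The equivalence classes
correspond bijectively to the finite multisets of Jordan blocks with eigenvalues
in $(0,1)$. Every class contains a Markov chain with a positive transition
matrix.
\end{corollary}

\begin{proof}
The first assertion is immediate. By Lemma \ref{examples}, it remains to realize
a given multiset, together with a simple eigenvalue $1$, by a positive
stochastic matrix. This is classical \cite{Pe,Mi}, and we recall a proof. Let
the eigenvalues be $t_1\leq\dots\leq t_{n-1}<t_n=1$, and put $t_0=0$. Let
$\Pi_i$ be the $n\times n$ matrix which averages the first $i$ coordinates and
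fixes the others. These are stochastic orthogonal projections with nested
ranges. So $\sum_i(t_i-t_{i-1})\Pi_i$ is positive, stochastic and symmetric,
with eigenvalues $t_i$. Now add a small nilpotent map, of the required Jordan
type, on each eigenspace with eigenvalue less than $1$.
\end{proof}

\begin{example}\label{aklt}
The AKLT state has decay matrix $-\frac13I_3$ \cite{FNW}. Depolarize it with any
strength $0<\epsilon<1$. The result is equivalent to the four-state Markov chain
which stays put with probability $1/2$ and moves to each other state with
probability $1/6$. In particular, all noise strengths give the same class. The
zero-field Ising chain at inverse temperature $\beta>0$ has decay matrix
$(\tanh\beta)$. So the AKLT state can be converted to it exactly when
$\tanh\beta=1/3$.
\end{example}

\begin{remark}\label{pure}
The theorem fails without the hypothesis on $\sigma$. If $\cA$ is commutative,
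then $\rho\circ\Phi$ is an average of the outputs of individual configurations.
By (\ref{cone}), these have no correlations beyond distance $2R$. If the average
is pure, then almost all of them equal it. So the Markov chain of Example
\ref{aklt} cannot be converted to the pure AKLT state, although the matrices
$|Q|$ agree.
\end{remark}

We turn to the proof. The only property of the source that we need is the
following.

\begin{lemma}\label{insert}
For all large $L$ there is a linear map $G_L$ from $\operatorname{End}V'$ to the
observables of $\cA^{\otimes L}$ such that $E'^{\,L}(G_L(Z))=Z$ and
$\|G_L\|\leq C$.
\end{lemma}

\begin{proof}
Choose $k$ and observables $f_i,h_j\in\cA^{\otimes k}$ such that the
$E'^{\,k}(f_i)r'$ form a basis of $V'$, and the $l'E'^{\,k}(h_j)$ form a basis
of its dual. The operators
\[
E'^{\,L}(f_i\otimes1\otimes h_j)=E'^{\,k}(f_i)\,T'^{\,L-2k}\,E'^{\,k}(h_j)
\]
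converge to a basis of $\operatorname{End}V'$. So for large $L$ they are a
basis, with uniformly bounded coordinate functionals. Let $G_L$ send them to the
observables $f_i\otimes1\otimes h_j$.
\end{proof}

Now let $\sigma$ be noisy, and fix the data of the Cutting Lemma. Put
\[
\pi_s=(lv_s)(u_sr),\qquad N_s=v_su_s,\qquad\Theta_s=N_s-\pi_sT^\ell .
\]
Since $\sum_sN_s=T^\ell$, the $\pi_s$ are positive numbers with sum $1$, and
$\sum_s\Theta_s=0$. Since $l\Theta_sr=0$, we have
$\|T^m\Theta_sT^m\|\leq Ce^{-cm}$.

Let $A_x,B_x$ be any families for $(Q_\rho,Q_\sigma)$ of norm at most $M$, where
$M\geq2$. Extend them to maps $A_x:V'\to V$ and $B_x:V\to V'$ by setting
$A_xr'=r$ and $B_xr=r'$, and letting them vanish on the nilpotent parts. Then
$l'B_x=l$. Take $m\geq\dim V$ and put $L=\ell+2m$. On the window $(x,x+L]$,
define the observables
\[
W_{x,s}=\pi_s1+G_L\bigl(B_xT^m\Theta_sT^mA_{x+L}\bigr).
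\]
Their sum over $s$ is $1$, and the second term has norm at most $CM^2e^{-cm}$.
So they are positive, and define a measurement, provided
\begin{equation}\label{msize}
m\geq C\log M .
\end{equation}

A \emph{marker set} is a subset of $\Z$, unbounded in both directions, whose
points are at least $L$ apart. Given a marker set and $m$ as in (\ref{msize}),
the \emph{protocol} consists of two stages.
\begin{enumerate}
\item At each marker $x$, perform the measurement $(W_{x,s})_s$ and record the
label. Then discard the input.
\item For consecutive markers $x<y$ with labels $s,t$, prepare on the interval
$(x+m+j_s,\ y+m+j_t]$ the state obtained by normalizing $Y_sE^{y-x-\ell}X_t$.
If this functional is zero, prepare $\tau$ at each site.
\end{enumerate}
The intervals in the second stage partition $\Z$. For the marker set $L\Z$, the
protocol is a circuit of depth $O(m)$.

\begin{proposition}\label{protocol}
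If $A_x,B_x$ form a link, then for every marker set the protocol converts $\rho$
to $\sigma$.
\end{proposition}

\begin{proof}
Let $x_1<\dots<x_n$ be consecutive markers, and let $\mu'$ be the law of their
labels. We first compute $\mu'$ for arbitrary families. By construction,
\[
E'^{\,L}(W_{x,s})=\pi_sT'^{\,L}+B_xT^m\Theta_sT^mA_{x+L}.
\]
Multiply these operators, with powers of $T'$ for the sites between windows, and
apply $l'$ and $r'$. Let $I=\{i_1<\dots<i_k\}$ be the set of positions at which
the second summand is chosen. We get
\begin{equation}\label{expansion}
\mu'(s_1,\dots,s_n)=\sum_I\Bigl(\prod_{i\notin I}\pi_{s_i}\Bigr)\,
l\,\Theta_{s_{i_1}}\Lambda(i_1,i_2)\Theta_{s_{i_2}}\cdots
\Lambda(i_{k-1},i_k)\Theta_{s_{i_k}}\,r ,
\end{equation}
where the empty set contributes $\prod_i\pi_{s_i}$, and
\begin{equation}\label{bond}
\Lambda(i,j)=T^mA_{x_i+L}T'^{\,x_j-x_i-L}B_{x_j}T^m=T^{x_j-x_i-\ell}+\Xi(i,j).
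\end{equation}
Because $T^m$ vanishes on $V^0$, the error $\Xi(i,j)$ is
$Q_\sigma^m\Delta(x_i+L,x_j)Q_\sigma^m$ on $V^\times$ and zero on
$\R r\oplus V^0$.

For a link, $\Xi=0$. Since $N_s=\pi_sT^\ell+\Theta_s$, the sum
(\ref{expansion}) is then the expansion of
\begin{equation}\label{law}
\begin{split}
\mu(s_1,\dots,s_n)
&=lN_{s_1}T^{x_2-x_1-\ell}N_{s_2}\cdots T^{x_n-x_{n-1}-\ell}N_{s_n}r\\
&=(lv_{s_1})(u_{s_n}r)\prod_{i<n}u_{s_i}T^{x_{i+1}-x_i-\ell}v_{s_{i+1}} .
\end{split}
\end{equation}
By the Cutting Lemma, $\mu$ is a probability law in any case. The factors of the
last product are the masses of the functionals in the second stage. Therefore,
when the labels have law $\mu$, the output is given on the sites $(x_1+L,x_n]$
by the restriction of
\[
\sum_{s_1,\dots,s_n}lX_{s_1}Y_{s_1}E^{x_2-x_1-\ell}X_{s_2}Y_{s_2}\cdots
E^{x_n-x_{n-1}-\ell}X_{s_n}Y_{s_n}r=lE^{x_n-x_1+\ell}r .
\]
This is $\sigma$. Every finite set of sites lies in such an interval.
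\end{proof}

\begin{proof}[Proof of the Conversion Theorem]
Necessity is part of the Correlation Lemma. If $|Q_\sigma|\preceq|Q_\rho|$, then
Corollary \ref{linkcriterion} supplies a link. Apply Proposition \ref{protocol}
with the marker set $L\Z$.
\end{proof}

\section{From periodic markers to covariant circuits}\label{covsec}

\begin{theorem}\label{covariant}
Let $\rho$ and $\sigma$ be mixing finitely correlated states, with $\sigma$
noisy. There is a covariant finite-depth circuit $\Phi$ with
$\rho\circ\Phi=\sigma$ if and only if $Q_\sigma\preceq Q_\rho$.
\end{theorem}

Real matrices are shift equivalent over $\R$ exactly when their invertible parts
are similar (see \cite[Section 2]{BKR}). So two noisy states can be converted to
each other by covariant circuits if and only if their transfer matrices are
shift equivalent over $\R$.

For the proof, the markers must be chosen by a local random rule, and some gaps
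will be long. We arrange that the noise erases every long gap. The passage from
a coloring to a marker set is the usual greedy procedure of distributed
computing \cite{Li}.

\begin{proof}
Necessity is part of the Correlation Lemma. Suppose $Q_\sigma\preceq Q_\rho$. If
$\sigma=\sigma_0\circ\cD_\epsilon$ and $0<\delta<\epsilon$, then
$\sigma=\sigma_1\circ\cD_\delta$ for a state $\sigma_1$ which is still noisy. By
Lemmas \ref{examples} and \ref{constant}, there is a constant link from $Q_\rho$
to $Q_{\sigma_1}$. Fix the resulting protocol for the target $\sigma_1$, with
window length $L$. Its measurements are translates of one another.

\emph{Flags.} Choose an integer $h\geq L/\delta$. Let the $U_x$ be independent
and uniform on $\{1,\dots,h\}$. Let $S_x=\{U_{x-1},\dots,U_{x-L}\}$ and
$p_x=|S_x|/h\leq\delta$. Flag the site $x$ if $U_x\in S_x$. Otherwise flag it
with probability $(\delta-p_x)/(1-p_x)$, using a fresh coin. Given all data to
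its left, a site is flagged with probability $\delta$. So the flags are
independent.

\emph{Markers.} Let $Z$ be the set of sites within distance $3L$ of an unflagged
site. For $z\in Z$, let $\nu(z)$ be the nearest unflagged site, with ties broken
to the left. Give $z$ the color $(z-\nu(z),U_{\nu(z)})$. Suppose
$z<z'\leq z+L$ had the same color. Then $\nu(z')-\nu(z)=z'-z$ and
$U_{\nu(z')}=U_{\nu(z)}$, so $\nu(z')$ would be flagged, which it is not. Thus
sites of the same color are more than $L$ apart.

Go through the finitely many colors in a fixed order. Make a site of the current
color a marker if no marker already chosen is within distance $L$. The markers
are more than $L$ apart, and each site of $Z$ is within $L$ of a marker. Almost
surely they form a marker set. Whether a site is a marker is determined by the
data in a bounded neighborhood, by a rule which commutes with translation.

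\emph{The channel.} Run the protocol with these markers, and then reset every
flagged site to $\tau$. Given the random data, the protocol produces $\sigma_1$,
by Proposition \ref{protocol}. Averaging over the flags, we obtain
$\sigma_1\circ\cD_\delta=\sigma$.

Suppose $x<y$ are consecutive markers with $y-x>2L+1$. The nonempty interval
$(x+L,y-L)$ misses $Z$, so all sites of $(x-2L,y+2L)$ are flagged. The state
prepared for this pair is supported in $(x,y+L]$, so it is completely erased. We
may therefore omit its preparation without changing the channel.

Each remaining stage consists of operations on disjoint intervals of bounded
length, controlled by classical data a bounded distance away. Copy those data to
the intervals, and schedule the operations by the residue of their position
modulo a large constant. This is a circuit of finite depth. The schedule has no
effect on the resulting channel, so the circuit is covariant.
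\end{proof}

\begin{corollary}
Let $X$ and $Y$ be finite-valued stationary processes whose laws $\rho$ and
$\sigma$ are mixing and finitely correlated, with $\sigma$ noisy. (For example,
both may be Markov chains with positive transition matrices.) Let $U$ be an
i.i.d.\ process, uniform on $[0,1]$ and independent of $X$. Then $Y$ has the law
of a finite-window sliding block function of $(X,U)$ if and only if
$Q_\sigma\preceq Q_\rho$.
\end{corollary}

\begin{proof}
For commutative algebras, each step in the last proof is a random choice
attached to a site, and it can be driven by $U$. Conversely, given a sliding
block function, the map $\Phi(b)=\mathbb E[b(Y)\mid X]$ is a covariant
contraction satisfying (\ref{cone}). The proof of the Correlation Lemma uses
nothing more.
\end{proof}

\section{The Depth Theorem}\label{depthsec}

Fix $0<\eta<1$; constants may now depend on $\eta$. Let $R(N)$ be the least
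depth of a circuit $\Phi$ such that the restrictions of $\rho\circ\Phi$ and
$\sigma$ to $[1,N]$ have trace distance at most $\eta$. (Trace distance is
normalized to have maximum $1$.) Let $d_\omega(t)$ be the algebraic multiplicity
of $t$ in $|Q_\omega|$. Call $t$ \emph{deficient} if the condition defining
$|Q_\sigma|\preceq|Q_\rho|$ fails at the eigenvalue $t$.

\begin{theorem}[Depth Theorem]\label{depth}
Let $\rho$ and $\sigma$ be mixing finitely correlated states, with $\sigma$
noisy. If no $t$ is deficient, then $R(N)$ is bounded. Otherwise the following
hold for large $N$.
\begin{enumerate}
\item $c\log\log N\leq R(N)\leq C\log N$.
\item If $d_\sigma(t)>d_\rho(t)$ for some $t$, then $R(N)\geq c\log N$.
\item If $d_\sigma(t)<d_\rho(t)$ for every deficient $t$, then
$R(N)\leq C\log\log N$.
\end{enumerate}
\end{theorem}

If both decay matrices are diagonalizable, it follows that $R(N)$ is either
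bounded or of order $\log N$. By Corollary \ref{classification}, there are
positive Markov chains with
\[
Q_\rho=\tfrac12I_3,\qquad
Q_\sigma=\begin{pmatrix}1/2&1\\0&1/2\end{pmatrix},
\]
and for these $R(N)$ has order exactly $\log\log N$.

Part (3) depends on the next proposition, proved in Appendix \ref{appB}.

\begin{proposition}\label{reach}
Suppose $d_\sigma(t)<d_\rho(t)$ for every deficient $t$. For every integer
$K\geq2$, there are families for $(Q_\rho,Q_\sigma)$ of norm at most $K^C$ such
that $\Delta(x,y)=0$ whenever $0\leq y-x\leq K$.
\end{proposition}

\begin{lemma}\label{error}
Run the protocol with the marker set $L\Z$ and with any families of finite norm.
Put
\[
\zeta=\sup_x\sum_{y\geq x}\|Q_\sigma^m\Delta(x,y)Q_\sigma^m\| .
\]
On $[1,N]$, the output is within trace distance $C(e^{CN\zeta}-1)$ of $\sigma$.
Here $C$ does not depend on $m$ or on the families.
\end{lemma}

\begin{proof}
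Take $n\leq N+2$ consecutive markers with $[1,N]\subset(x_1+L,x_n]$. The second
stage turns labels of law $\mu$ into $\sigma$ on this interval. So it suffices
to bound $\sum|\mu'-\mu|$.

Substitute (\ref{bond}) in (\ref{expansion}). Collect the terms in which $\Xi$
is chosen at exactly the pairs $(i_1,j_1),\dots,(i_k,j_k)$, where
$i_1<j_1\leq i_2<\dots\leq i_k<j_k$. For $k=0$ the terms sum to $\mu$. For
$k\geq1$ they sum to
\[
\Bigl(\prod_{a=1}^k\ \prod_{i_a<i<j_a}\pi_{s_i}\Bigr)\,
l\,Z_0\,\Xi(i_1,j_1)\,Z_1\cdots\Xi(i_k,j_k)\,Z_k\,r .
\]
Here $Z_a$ is a product over the markers numbered $j_a$ through $i_{a+1}$, with
$j_0=1$ and $i_{k+1}=n$. An endpoint of one of the $k$ pairs contributes
$\Theta_{s_i}$, every other marker contributes $N_{s_i}$, and consecutive
factors are separated by $T^{2m}$.

The numbers $u_sT^{2m}v_t$ are nonnegative. Also $\|v_s\|\leq Clv_s$ and
$\|u_s\|\leq Cu_sr$. So, by (\ref{law}), for every $b\geq1$,
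\[
\sum_{t_1,\dots,t_b}\|N_{t_1}T^{2m}N_{t_2}\cdots T^{2m}N_{t_b}\|
\leq C\sum_{t_1,\dots,t_b}\mu(t_1,\dots,t_b)=C .
\]
Hence the sum of $\|Z_a\|$ over its labels is at most $C$. Different $Z_a$
involve disjoint sets of markers, and the $\pi_s$ sum to $1$. Since
$\sum_{i<j}\|\Xi(i,j)\|\leq Cn\zeta$, we conclude that
\[
\sum|\mu'-\mu|\leq\sum_{k\geq1}C^{k+1}\frac{(n\zeta)^k}{k!} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Depth Theorem]
If no $t$ is deficient, the Conversion Theorem applies. So suppose some $t$ is
deficient.

\emph{Upper bounds.} For the zero families we have $\zeta\leq Ce^{-cm}$. Taking
$m$ to be a large multiple of $\log N$ makes the error in Lemma \ref{error} tend
to zero. This gives the upper bound in (1). For the families of Proposition
\ref{reach} we have $\zeta\leq K^Ce^{-cK}$, since both decay matrices have
spectral radius less than $1$. Take $K$ to be a large multiple of $\log N$. By
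(\ref{msize}) we may take $m=O(\log K)$. This proves (3).

\emph{Lower bounds.} As in \cite{MSWC}, we accumulate small local discrepancies.
Suppose $\Phi$ has depth $R$ and achieves distance $\eta$ on $[1,N]$. Apply
Proposition \ref{obstruction} to every translate of the families given by the
Correlation Lemma. We may take an integer $K\geq R$ with $K\leq e^{CR}$, and in
case (2) with $K\leq CR$.

It follows that every interval of a certain length $K'$, where $2R<K'\leq CK$,
supports a pair $a_i^{[x]},b_j^{[y+g]}$ whose covariances in $\rho\circ\Phi$ and
in $\sigma$ differ by at least $e^{-CK}$. Rescale one of the two, or their
product, and choose its sign. This gives an observable of norm at most $1$ whose
mean in $\rho\circ\Phi$ exceeds its mean in $\sigma$ by at least
$\delta=e^{-CK}$, with a larger $C$.

If $N<K'$, then $N\leq CK$. Otherwise place $n=\lfloor N/K'\rfloor$ consecutive
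intervals of length $K'$ in $[1,N]$, and let $O$ be the average of their
observables. By (\ref{cone}) and (\ref{cov}), the $i$th and $j$th observables
have covariance of absolute value at most $Ce^{-c|i-j|}$ in either state. So $O$
has variance at most $C/n$ in either state, while its two means differ by at
least $\delta$. Measure $O$ and apply Chebyshev's inequality. This shows
$\eta\geq1-C/(n\delta^2)$. In both cases $N\leq e^{CK}$, that is,
$K\geq c\log N$. The lower bounds in (1) and (2) follow.
\end{proof}

\begin{remark}
The lower bounds allow ancillas of any finite dimension, while the upper bounds
need only a dimension independent of $N$. Indeed, the measurements involve a
fixed number of sites at the two ends of a window. If $\ell$ divides $m$, then
the Cutting Lemma writes $Y_sE^{2m}X_t$ as a sum of tensor products of the
functionals $Y_{s'}X_{t'}$. The intermediate labels form a Markov bridge from
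$s$ to $t$, which can be sampled one step at a time in depth $O(m)$.
\end{remark}

\begin{problem}\label{border}
Suppose $d_\sigma(t)\leq d_\rho(t)$ for all $t$, with equality at some deficient
$t$. Where in the range of Theorem \ref{depth}(1) does $R(N)$ lie?
\end{problem}

\appendix

\section{A lower bound for the defect}\label{appA}

Here we prove Proposition \ref{obstruction}. We use the {\L}ojasiewicz
inequality \cite[Corollary 2.6.7]{BCR} in the following form. If finitely many
real polynomials $f_i$ have a nonempty common zero set $\mathcal Z$, then there
are $C,\theta>0$ such that
$\operatorname{dist}(z,\mathcal Z)\leq C\max_i|f_i(z)|^\theta$ on the unit ball.

\begin{proof}[Proof of Proposition \ref{obstruction}]
By Lemma \ref{twist}, we may assume the eigenvalues of $P$ and $Q$ are positive.
Let $S=P\oplus Q$, of size $d=p+q$, and let $S_0$ be its semisimple part. Put
\[
\alpha_x=\begin{pmatrix}A_x&-I\end{pmatrix},\qquad
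\beta_y=\begin{pmatrix}B_y\\I\end{pmatrix},\qquad\text{so that}\quad
\Delta(x,y)=\alpha_xS^{y-x}\beta_y .
\]
Let $J$ be an integer depending only on $d$, to be fixed in Step 2. Let
$n\geq\log M$ be a large integer, and call $n,2n,\dots,Jn$ the
\emph{checkpoints}. Assume that $\|\Delta(x,y)\|\leq e^{-C_1n}$ for all
checkpoints $x\leq y$, with $C_1$ as in Step 1. We will show that $n\leq M^C$,
and that $n\leq C\log M$ under the additional hypothesis. Taking $n$ just above
these bounds and $K\geq(J+C_1)n$ then proves the proposition.

\emph{Step 1: exact equations.} The matrices $a_x=\alpha_xS^{-x}$ and
$b_y=S^y\beta_y$, indexed by the checkpoints, have norm at most $e^{Cn}$. They
satisfy the homogeneous system $a_xb_y=0$, $x\leq y$, up to an error
$e^{-C_1n}$. This system does not depend on $n$. Rescale to the unit ball, apply
the {\L}ojasiewicz inequality, and undo the rescaling and the powers of $S$. If
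$C_1$ is large enough, we obtain $\alpha'_x,\beta'_x$ within $e^{-n}$ of
$\alpha_x,\beta_x$ such that
\[
\alpha'_xS^{y-x}\beta'_y=0\qquad\text{for all checkpoints }x\leq y .
\]
Let $W_x$ be the span of the ranges of the $S^y\beta'_y$, over checkpoints
$y\geq x$. These subspaces are nonzero and nested, so at most $d$ of them are
distinct. Moreover,
\begin{equation}\label{sandwich}
\operatorname{im}\beta'_x\subset S^{-x}W_x\subset\ker\alpha'_x .
\end{equation}

\emph{Step 2: a nearly invariant subspace.} Fix a subspace $W$ of dimension
$k\geq1$, with Pl\"ucker vector $w\in\wedge^k\R^d$. The subspace $S^{-x}W$ has
Pl\"ucker vector
\[
w(x)=(\wedge^kS)^{-x}w=\sum_\lambda\lambda^{-x}w_\lambda(x).
\]
Here $\lambda>0$ runs over eigenvalues of $\wedge^kS$, and $w_\lambda$ is a
nonzero polynomial with values in the $\lambda$-eigenspace of $\wedge^kS_0$. The
vector $w_\lambda(x)$ is the image of $w_\lambda(0)$ under the $x$th power of a
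fixed unipotent map. So for $0\leq x\leq Jn$, their norms agree up to a factor
$n^C$.

Mark the points where two of the lines
$x\mapsto\log\|w_\lambda(0)\|-x\log\lambda$ cross. Mark also the complex roots
of the nonzero coordinate polynomials of the $w_\lambda$. The number of marked
points is at most some $J_0$ depending only on $d$. Call a checkpoint
\emph{good} for $W$ if its distance from every marked point is at least $n/3$.
At most $J_0$ checkpoints fail to be good.

At a good checkpoint $x$, one term $\lambda^{-x}w_\lambda(x)$ exceeds all the
others in norm by a factor $e^{cn}$. Factoring its coordinate polynomials gives
$\|w_\lambda(x-1)-w_\lambda(x)\|\leq(C/n)\|w_\lambda(x)\|$. Therefore
\begin{equation}\label{eigen}
\begin{split}
\|(\wedge^kS_0-\lambda)w(x)\|&\leq Ce^{-cn}\|w(x)\|,\\
\|(\wedge^kS-\lambda)w(x)\|&\leq(C/n)\|w(x)\| ,
\end{split}
\end{equation}
with constants independent of $W$.

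Take $J=dJ_0+1$. Then some checkpoint $x$ is good for all the subspaces of Step
1, and in particular for $W_x$. Let $\Pi$ be the orthogonal projection onto
$S^{-x}W_x$. The Pl\"ucker map is a smooth embedding of a compact manifold, so
it is bi-Lipschitz. By (\ref{eigen}), $S_0$ and $S$ move the subspace
$S^{-x}W_x$ by at most $Ce^{-cn}$ and $C/n$ respectively. Thus
\[
\|(I-\Pi)S_0\Pi\|\leq Ce^{-cn},\qquad\|(I-\Pi)S\Pi\|\leq C/n .
\]
By induction on the degree, the same bounds hold for $f(S_0)$ and $f(S)$, for
any fixed polynomial $f$. By (\ref{sandwich}), $\alpha'_x=\alpha'_x(I-\Pi)$ and
$\beta'_x=\Pi\beta'_x$. Returning to $\alpha_x$ and $\beta_x$, we get
\begin{equation}\label{small}
\|\alpha_xf(S_0)\beta_x\|\leq CM^2e^{-cn},\qquad
\|\alpha_xf(S)\beta_x\|\leq CM^2/n .
\end{equation}

\emph{Step 3: conclusion.} The second bound in (\ref{small}) gives
$\|A_xP^iB_x-Q^i\|\leq CM^2/n$ for $0\leq i<d$. Regard the entries of the
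matrices $AP^iB-Q^i$ as polynomials $f_j$ in $(A,B)$. By Lemma \ref{constant},
they have no common complex zero. The Nullstellensatz gives polynomials $h_j$
with $\sum_jh_jf_j=1$. Evaluating at $(A_x,B_x)$ yields $n\leq M^C$.

Finally, suppose an eigenvalue $t$ has larger multiplicity in $Q$ than in $P$.
Choose $f$ so that $f(S_0)=\Pi_P\oplus\Pi_Q$ is the spectral projection at $t$.
The first bound in (\ref{small}) gives
$\|A_x\Pi_PB_x-\Pi_Q\|\leq CM^2e^{-cn}$. Since $\Pi_P$ has smaller rank than
$\Pi_Q$, the left side is at least the smallest nonzero singular value of
$\Pi_Q$. Hence $n\leq C\log M$.
\end{proof}

\section{Using a spare dimension}\label{appB}

We factor a matrix into elementary matrices and apply the factors one at a time,
as in \cite[Section 5]{BKR}. Here successive factors are placed $K$ sites apart.

\begin{proof}[Proof of Proposition \ref{reach}]
By Lemma \ref{twist}, we may work with $|Q_\rho|$ and $|Q_\sigma|$. Taking direct
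sums, we may treat each eigenvalue $t$ separately. If $t$ is not deficient, use
a constant link. Otherwise divide both matrices by $t$. We are left with upper
unitriangular matrices $P,Q$ of sizes $p>q$.

Let $a=\begin{pmatrix}I_q&0\end{pmatrix}$, a $q\times p$ matrix, and let $b$ be
its transpose. For an integer $h$, the matrix $G=P^h(Q^{-h}\oplus I_{p-q})$ is
upper unitriangular, and its entries are polynomials in $h$. So it is a product
of a fixed number of elementary matrices $e_{ij}(z)$, with each $z$ a polynomial
in $h$. We have $a\,e_{ij}(z)\,b=I$ unless $i,j\leq q$. In that case we use the
spare index $p$ to write
\[
e_{ij}(z)=e_{ip}(z)\,e_{pj}(1)\,e_{ip}(-z)\,e_{pj}(-1).
\]
Thus $G=g_1\cdots g_J$, where $J\geq1$ does not depend on $h$, the entries of the
$g_i$ are polynomials in $h$, and $ag_ib=I$ for every $i$.

Now take $h=JK$. For $0\leq i\leq J$, put $a_i=a(g_1\cdots g_i)^{-1}$ and
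$b_i=g_1\cdots g_ib$. Then $a_J=Q^ha_0P^{-h}$ and $b_J=P^hb_0Q^{-h}$. So we can
extend the definition to all $i\in\Z$ by
\[
a_{i+J}=Q^ha_iP^{-h},\qquad b_{i+J}=P^hb_iQ^{-h}.
\]
For every $i$ we have $a_ib_i=a_ib_{i+1}=I$. For $iK\leq x<(i+1)K$, define
\[
A_x=Q^{-x}a_iP^x,\qquad B_x=P^{-x}b_iQ^x .
\]
If $0\leq y-x\leq K$, then $A_xP^{y-x}B_y=Q^{-x}a_ib_{i'}Q^y$ with
$i'\in\{i,i+1\}$, and this equals $Q^{y-x}$. The families have period $h$. For
$0\leq x<h$ their entries are bounded by a polynomial in $K$, because $P$ and
$Q$ are unipotent. So their norm is at most $K^C$.
\end{proof}

\begin{thebibliography}{MSWC}

\bibitem[BCP]{BCP} A. Bakshi, S. Choi and S. Pilatowsky-Cameo,
\emph{Entanglement in quantum spin chains is strictly finite at any
temperature}, arXiv:2602.13386.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BKR]{BKR} M. Boyle, K. H. Kim and F. W. Roush,
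\emph{Path methods for strong shift equivalence of positive matrices},
Acta Appl. Math. 126 (2013), 65--115.

\bibitem[CPSV]{CPSV} J. I. Cirac, D. P\'erez-Garc\'{\i}a, N. Schuch and
F. Verstraete, \emph{Matrix product density operators: renormalization fixed
points and boundary theories}, Ann. Physics 378 (2017), 100--149.

\bibitem[CP]{CP} A. Coser and D. P\'erez-Garc\'{\i}a,
\emph{Classification of phases for mixed states via fast dissipative
evolution}, Quantum 3 (2019), 174.

\bibitem[FNW]{FNW} M. Fannes, B. Nachtergaele and R. F. Werner,
\emph{Finitely correlated states on quantum spin chains},
Comm. Math. Phys. 144 (1992), 443--490.

\bibitem[Ha]{Ha} M. B. Hastings, \emph{Topological order at nonzero
temperature}, Phys. Rev. Lett. 107 (2011), 210501.

\bibitem[Ka]{Ka} K. Kato, \emph{Exact renormalization group flow for matrix
product density operators}, arXiv:2410.22696.

\bibitem[KLY]{KLY} R. Kobayashi, Z. Li and B. Yoshida,
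\emph{Linear interpolation of many-body quantum states needs a long-range
quantum channel}, arXiv:2612.11887.

\bibitem[LPR]{LPR} L. Le-Nestour, D. P\'erez-Garc\'{\i}a and
A. Ruiz-de-Alarc\'on, \emph{Renormalization flows for 1D mixed states and a
quantum Goursat lemma}, arXiv:2607.08568.

\bibitem[Lin]{Li} N. Linial, \emph{Locality in distributed graph algorithms},
SIAM J. Comput. 21 (1992), 193--201.

\bibitem[Liu]{Liu} Y. Liu, \emph{Establishing mixed-state phase equivalence
beyond renormalization fixed points}, arXiv:2605.04159.

\bibitem[MSWC]{MSWC} D. Malz, G. Styliaris, Z.-Y. Wei and J. I. Cirac,
\emph{Preparation of matrix product states with log-depth quantum circuits},
arXiv:2307.01696.

\bibitem[Mi]{Mi} H. Minc, \emph{Inverse elementary divisor problem for
nonnegative matrices}, Proc. Amer. Math. Soc. 83 (1981), 665--669.

\bibitem[Pe]{Pe} H. Perfect, \emph{Methods of constructing certain stochastic
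matrices}, Duke Math. J. 20 (1953), 395--404.

\bibitem[PSBM]{PSBM} S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi and D. Malz,
\emph{One-dimensional quantum Gibbs states in constant circuit depth},
arXiv:2609.35973.

\bibitem[RGMP]{RGMP} A. Ruiz-de-Alarc\'on, J. Garre-Rubio, A. Moln\'ar and
D. P\'erez-Garc\'{\i}a, \emph{Matrix product operator algebras II: phases of
matter for 1D mixed states}, arXiv:2204.06295.

\bibitem[SH]{SH} S. Sang and T. H. Hsieh, \emph{Stability of mixed-state quantum
phases via finite Markov length}, Phys. Rev. Lett. 134 (2025), 070403.

\bibitem[Wi]{Wi} R. F. Williams, \emph{Classification of subshifts of finite
type}, Ann. of Math. 98 (1973), 120--153; erratum, 99 (1974), 380--381.

\bibitem[YK]{YK} C. Yin and V. Khemani, \emph{Fast mixing and thermal phases
from strong decay of correlations}, arXiv:2611.17433.

\end{thebibliography}
\end{document}
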